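\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bb}{\mathbb}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\cS}{\mathcal{S}}

\title[State transfer in oriented normal Cayley graphs]{State Transfer in Oriented Normal Cayley Graphs on Arbitrary Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that if an oriented normal Cayley graph admits perfect state transfer, then the vertices reached from the identity form a central cyclic subgroup of order $2$, $3$ or $4$. Chan, Pantangi, Razafimahatratra and Sin proved this for solvable groups using $p$-special characters. We replace that theory by a parity count, which works in every finite group.
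\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be an oriented graph, so that $X$ has no loops and any two vertices are joined by at most one arc. Its adjacency matrix $A$ has $(u,v)$-entry $1$ when $(u,v)$ is an arc, $-1$ when $(v,u)$ is an arc, and $0$ in all other cases. The quantum walk on $X$, introduced in \cite{Cameron}, has transition matrices $U(t)=\exp(tA)$. Identify each vertex with its standard basis vector. There is {\it perfect state transfer (PST)} from $u$ to $v$ at time $t$ if $U(t)u=\lambda v$ with $|\lambda|=1$, and $X$ {\it admits PST} if this happens for some $u\neq v$ and $t>0$. Write
\[
\cS_u=\{v \ :\ \text{there is PST from $u$ to $v$ at some time $t>0$}\}.
\]
Unlike undirected graphs, oriented graphs can have $|\cS_u|\geq 3$, a phenomenon called {\it multiple state transfer} \cite{GodsilLato}. Song \cite{Song} has shown that every finite size occurs.

For normal Cayley graphs the possibilities are far fewer. Chan, Pantangi, Razafimahatratra and Sin \cite[Theorem~3.1]{CPRS} showed that if an oriented normal Cayley graph on $G$ admits PST, then $\cS_e$ is a cyclic subgroup of $Z(G)$ of order $2$, $3$, $4$ or $6$. Their main restriction \cite[Theorem~4.1]{CPRS} is that the order is $2$, $3$ or $4$ when $G$ is solvable. The proof goes through Bose-Mesner algebras, the periodicity theorems of \cite{GodsilLato, Lato}, and Gajendragadkar's theorems \cite{Gaj} on the existence and the fields of values of $p$-special characters. It leaves the nonsolvable case open. Jiang, Liu and Wang \cite{JLW} have since refined the result for abelian groups, and asked whether sizes greater than $4$ occur for nonabelian ones.

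Our purpose is to prove \cite[Theorem~4.1]{CPRS} directly from the definitions, and without assuming solvability. Apart from textbook facts about characters and cyclotomic fields, we need only a Sylow $2$-subgroup. From \cite{CPRS} we keep the idea of placing a nonzero eigenvalue in a cyclotomic field of $2$-power order. There, and in \cite[Theorem~2.8]{JLW}, this is done by finding a suitable irreducible character with values in such a field. Our observation is that a reducible character will do, provided its degree has the right parity, and that every group has one.

In \S~\ref{sec:Cayley} we describe the walk inside the group algebra and recover the known facts that we need. In \S~\ref{sec:main} we carry out the parity count and prove the main result, Theorem~\ref{thm:main}. The last section, \S~\ref{sec:wreath}, plays no part in that proof. It uses the same description of the walk to shorten the proof of the wreath product construction of \cite{CPRS}.

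\section{Oriented normal Cayley graphs}\label{sec:Cayley}
Let $G$ be a finite group with identity $e$, and let $C$ be a union of conjugacy classes with $C\cap C^{-1}=\emptyset$. The {\it oriented normal Cayley graph} $X=\Cay(G,C)$ has vertex set $G$ and arcs $(g,cg)$, for $g\in G$ and $c\in C$. If we regard $G$ as a basis of the group algebra $\bb{C}G$, then $A$ is left multiplication by the central element
\[
a=\sum_{c\in C}(c^{-1}-c),
\]
and $U(t)$ is left multiplication by the central element $\exp(ta)$. We extend characters linearly to $\bb{C}G$. By Schur's lemma, $a$ acts on a module affording $\chi\in\irr(G)$ as the scalar $\theta_\chi=\chi(a)/\chi(e)$. These scalars are the eigenvalues of $A$, and $\chi$ contributes $\chi(e)^2$ to the multiplicity of $\theta_\chi$.

The two lemmas of this section are known in substance; see \cite[\S\S~2--3]{CPRS}, \cite[Theorem~6.1]{GodsilLato} and \cite{Lato}. We prove them afresh.

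\begin{lemma}\label{lem:cyclic}
\begin{enumerate}[(a)]
\item There is PST from $g$ to $h$ at time $t$ if and only if $\exp(ta)=hg^{-1}$.
\item If $X$ admits PST, then there is $\tau>0$ such that $z=\exp(\tau a)$ is a nonidentity element of $Z(G)$ and $\cS_e=\langle z\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The equation $U(t)g=\lambda h$ says that $\exp(ta)=\lambda hg^{-1}$. The trivial representation sends $a$ to $0$, so it forces $\lambda=1$.

(b) The set $T=\{t\in\bb{R} : \exp(ta)\in G\}$ is a closed subgroup of $\bb{R}$. By (a), it contains some $t$ with $\exp(ta)\neq e$. Hence $T\neq\{0\}$, and also $T\neq\bb{R}$, since a continuous map from $\bb{R}$ to the finite set $G$ is constant. Therefore $T=\tau\bb{Z}$ with $\tau>0$. The element $z=\exp(\tau a)$ is central, $z\neq e$, and $\cS_e=\{z^j : j\geq 1\}=\langle z\rangle$ by (a).
\end{proof}

\begin{remark}
Applying the irreducible representations to (a) gives the character criterion of \cite[Theorem~3.3]{CPRS}, up to the sign convention for $\theta_\chi$: there is PST from $e$ to $h$ at time $t$ exactly when $h\in Z(G)$ and $\chi(h)/\chi(e)=\exp(t\theta_\chi)$ for all $\chi\in\irr(G)$.
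\end{remark}

From here to the end of \S~\ref{sec:main}, we assume that $X$ admits PST and take $\tau$ and $z$ as in Lemma~\ref{lem:cyclic}. Let $m=|\cS_e|\geq 2$ be the order of $z$, and put
\[
\zeta=\exp(2\pi i/m),\qquad \alpha=\frac{2\pi i}{m\tau}.
\]
On a module affording $\chi\in\irr(G)$, the element $z$ acts as $\exp(\tau\theta_\chi)$, which must be an $m$-th root of unity. So there is an integer $k_\chi$ such that
\begin{equation}\label{eq:k}
\theta_\chi=k_\chi\alpha\qquad\text{and}\qquad \text{$z$ acts as $\zeta^{k_\chi}$.}
\end{equation}
Left multiplication by $z$ permutes $G$ in cycles of length $m$, so it has $\zeta$ as an eigenvalue. Thus $k_\chi\equiv 1\pmod m$ for at least one $\chi$.

\begin{lemma}\label{lem:quadratic}
We have $\alpha^2\in\bb{Q}$ and $\zeta\in\bb{Q}(\alpha)$.
\end{lemma}
\begin{proof}
The integer $\mathrm{tr}(A^2)$ equals $\alpha^2\sum_\chi\chi(e)^2k_\chi^2$, and the sum is a positive integer. Hence $\alpha^2\in\bb{Q}$.

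Choose $\chi$ with $k_\chi\equiv 1\pmod m$. As $A$ is rational, its eigenvalue $k_\chi\alpha$ has an eigenvector $v$ with entries in $\bb{Q}(\alpha)$. Then $zv=U(\tau)v=\zeta v$. Since $z$ only permutes the entries of $v$, it follows that $\zeta$ is a ratio of two of them.
\end{proof}

\section{Oriented normal Cayley graphs on arbitrary finite groups}\label{sec:main}
We now come to the step that replaces the theory of $p$-special characters. Let $P$ be a Sylow $2$-subgroup of $G$ and let $\eta$ be a primitive $|P|$-th root of unity. Comparing degrees by way of a Sylow subgroup is a standard device in character theory (compare \cite{Higgs}). Here we use it to show that a sum of eigenvalues cannot vanish.

\begin{lemma}\label{lem:parity}
If $m$ is even, then $\alpha\in\bb{Q}(\eta)$.
\end{lemma}
\begin{proof}
Let $Y=\{\chi\in\irr(G) : \text{$k_\chi$ is odd}\}$, which is nonempty because some $k_\chi\equiv1\pmod m$. By \eqref{eq:k}, $Y$ consists of the irreducible characters for which the involution $z^{m/2}$ acts as $-1$. Let $d$ be the greatest common divisor of their degrees, and choose $\phi\in Y$ with $\phi(e)/d$ odd. Let $\rho$ be the permutation character of $G$ on the cosets of $P$, and consider the character
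\[
\psi(g)=\phi(g)\rho(g)\qquad(g\in G).
\]

The integer $\rho(g)$ is zero unless $g$ is conjugate to an element of $P$, and in that case $\phi(g)$ is a sum of powers of $\eta$. Hence $\psi$ takes its values in $\bb{Q}(\eta)$, and so $\psi(a)\in\bb{Q}(\eta)$.

Being a central involution, $z^{m/2}$ lies in $P$ and fixes every coset of $P$. It therefore acts as $-1$ on the tensor product affording $\psi$. Thus $\psi=\chi_1+\cdots+\chi_r$ with every $\chi_j\in Y$, repetitions being allowed. By \eqref{eq:k} we have $\psi(a)=dN\alpha$, where
\[
N=\sum_{j=1}^r k_{\chi_j}\frac{\chi_j(e)}{d}\equiv\sum_{j=1}^r\frac{\chi_j(e)}{d}=\frac{\phi(e)}{d}\,[G:P]\equiv 1\pmod 2.
\]
In particular $N\neq0$, and $\alpha=\psi(a)/(dN)\in\bb{Q}(\eta)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be any finite group. If an oriented normal Cayley graph on $G$ admits PST, then $\cS_e$ is a cyclic subgroup of $Z(G)$, and its order is $2$, $3$ or $4$.
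\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cyclic}, $\cS_e$ is a central cyclic subgroup of order $m\geq2$. By Lemma~\ref{lem:quadratic}, the primitive $m$-th root of unity $\zeta$ has degree at most $2$ over $\bb{Q}$, so $m\in\{2,3,4,6\}$. If $m=6$, then Lemmas~\ref{lem:quadratic} and~\ref{lem:parity} put the primitive cube root of unity $\zeta^2$ in $\bb{Q}(\eta)$. This is impossible, as cyclotomic fields of coprime orders intersect in $\bb{Q}$.
\end{proof}

The same lemmas restrict the spectrum. For abelian groups, the next result is \cite[Corollary~2.9]{JLW}.

\begin{cor}\label{cor:spectrum}
The eigenvalues of an oriented normal Cayley graph admitting PST are integer multiples of $\sqrt{-\Delta}$, where
\[
(\Delta,|\cS_e|)\in\{(1,2),\ (2,2),\ (3,3),\ (1,4)\}.
\]
\end{cor}
\begin{proof}
As $\alpha$ is purely imaginary, Lemma~\ref{lem:quadratic} gives $\alpha\in\bb{Q}\sqrt{-\Delta}$ for a square-free positive integer $\Delta$. Each eigenvalue has the form $q\sqrt{-\Delta}$ with $q\in\bb{Q}$. It is an algebraic integer, so $q^2\Delta\in\bb{Z}$, whence $q\in\bb{Z}$. Since $\zeta\in\bb{Q}(\alpha)$, we have $\Delta=3$ if $m=3$ and $\Delta=1$ if $m=4$. If $m=2$, then $\Delta\in\{1,2\}$ by Lemma~\ref{lem:parity}, because $\bb{Q}(\sqrt{-1})$ and $\bb{Q}(\sqrt{-2})$ are the only imaginary quadratic fields inside cyclotomic fields of $2$-power order.
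\end{proof}

\begin{remark}
All four pairs occur. In the order listed, they are realized by $\Cay(\bb{Z}_4,\{1\})$, $\Cay(\bb{Z}_8,\{1,3\})$, $\Cay(\bb{Z}_3,\{1\})$ and $\Cay(\bb{Z}_8,\{1,2,5\})$, with $\tau$ equal to $\pi/2$, $\pi/(2\sqrt2)$, $2\pi/(3\sqrt3)$ and $\pi/4$. The last graph appears in \cite[\S~10.2]{GodsilZhang}.
\end{remark}

\section{Wreath products}\label{sec:wreath}
Examples on nonsolvable groups are obtained in \cite[Theorem~9.3]{CPRS} by passing to wreath products, with a proof based on the classification of their irreducible characters. Lemma~\ref{lem:cyclic}(a) makes that classification unnecessary.

Let $n\geq2$ and $W=G\wr S_n=G^n\rtimes S_n$, where $(\pi\mathbf{x})_i=x_{\pi^{-1}(i)}$. For $x\in\bb{C}G$, write $x^{(i)}$ for the copy of $x$ in the $i$-th factor. If $w=(\mathbf{x};\pi)$ and $\pi$ is an $n$-cycle, then $w^n\in G^n$. Its first coordinate is the {\it cycle product}
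\[
\mathbf{x}_\pi=x_1x_{\pi^{-1}(1)}\cdots x_{\pi^{1-n}(1)},
\]
and its other coordinates are conjugates of $\mathbf{x}_\pi$. For $D\subset G$, let $B_D$ be the set of such elements $w$ with $\mathbf{x}_\pi\in D$. When $D$ is a union of conjugacy classes, the description by $w^n$ shows that so is $B_D$, and that $B_D^{-1}=B_{D^{-1}}$. Hence
\[
X\wr n=\Cay\bigl(W,\ \{c^{(i)} : c\in C,\ 1\leq i\leq n\}\cup B_C\bigr)
\]
is an oriented normal Cayley graph.

\begin{theorem}[{\cite[Theorem~9.3]{CPRS}}]
If $X$ has PST from $e$ to $y$ at time $t$, then $X\wr n$ has PST from $(e,\ldots,e)$ to $(y,\ldots,y)$ at time $t$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cyclic}(a), $y=\exp(ta)$, so $y$ is central in $G$. Let $\ell$ be its order. Put $B=B_{\{e\}}$, and let $b\in\bb{Z}W$ be the sum of the elements of $B$, a central element. Since $g^{(1)}B=B_{\{g\}}$ for $g\in G$, the adjacency matrix of $X\wr n$ is left multiplication by
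\[
a^{(1)}+\cdots+a^{(n)}+a^{(1)}b.
\]
These summands commute and $\prod_i\exp(ta^{(i)})=(y,\ldots,y)$. So it is enough to prove that $\exp(ta^{(1)}b)=1$.

Let $b$ act as the scalar $\beta$ on an irreducible $\bb{C}W$-module. Then $\beta$ is rational, because $B$ is permuted by $w\mapsto w^s$ whenever $s$ is prime to $|W|$. The element $v=(y,y^{-1},e,\ldots,e)$ has order $\ell$ and satisfies $vB=B$. Hence $b=(1+v+\cdots+v^{\ell-1})b'$ for some $b'\in\bb{Z}W$, and $b^2=\ell bb'$. If $\beta\neq0$, it follows that $b'$ acts as $\beta/\ell$. This number is then an eigenvalue of an integer matrix, and so an algebraic integer. In all cases $\beta\in\ell\bb{Z}$. Therefore $\exp(ta^{(1)}b)$ acts as $(y^{(1)})^\beta=1$ on every irreducible module, as required.
\end{proof}

\end{document}
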